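# How often does Muller's ratchet click at an expanding front?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spatial Muller's ratchet of Foutel-Rodier and Etheridge, deleterious mutations cannot surf the deterministic limiting wave. We prove that they do surf in the particle system, and we find the time scale. Let $K$ be the number of individuals per unit length and $s\le 0.3$ the cost of a mutation. In the Fisher–KPP regime, the fittest class is first lost from the front at time $K^{\alpha+o(1)}$, where
$$\alpha=\frac{1+\sqrt s}{1-\sqrt s}.$$
On the same time scale, mutants colonise a stretch of habitat of length $K^{\alpha-o(1)}$ ahead of every unmutated individual. A weak Allee effect leaves the click time polynomial, but the exponent tends to infinity with the strength of cooperation. A strong Allee effect makes the click time at least stretched exponential.

## 1. Introduction

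### The model

Individuals live on the demes $L^{-1}\mathbb Z$, where $L\asymp N$, and jump to each neighbouring deme at rate $L^2/2$. The *type* of an individual is its number of mutations. Let $Nu_k(t,x)$ be the number of type $k$ individuals at $x$, and let $U=\sum_k u_k$.

Fix $s,\mu\in(0,1)$ and put $s_k=(1-s)^k$. A type $k$ individual dies at rate $q_-(U)$ and gives birth at rate $s_kq_+(U)$. The child has type $k+1$ with probability $\mu$, and type $k$ otherwise. Except in Theorem C,
$$q_+(U)=r(1+BU),\qquad q_-(U)=rU(1+BU),\qquad r>0,\ B\ge0. \tag{1}$$
This is the model of [FE] in the scaling of [MOP2], with space rescaled so that the walk has variance one.

Initially all individuals have type $0$ and lie in a fixed bounded interval. We assume $u_0(0,\cdot)\to f$ uniformly, where $f\not\equiv0$ is continuous. Write
$$K=NL,\quad \ell=\log K,\quad \beta=B(1-\mu),\quad \rho_k=(1-\mu)s_k,$$
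$$g_k=\rho_kq_+-q_-,\qquad a_k=g_k(0),\qquad c_k=\sqrt{2a_k}.$$
The *Fisher–KPP regime* is $\beta\le1$. In it, every $g_k$ is decreasing. The wave is *pushed* when $\beta>2$.

Let $R$ be the position of the rightmost individual, and $R_j$ that of the rightmost individual of type at most $j$. Define the click times
$$\tau(\delta,d)=\inf\{t:\ U(t,\cdot)\ge\delta\text{ on }[x,x+d]\text{ for some deme }x>R_0(t)\},$$
$$\tau'(d)=\inf\{t:\ R(t)-R_0(t)\ge d\}.$$

### Previous results

Foutel-Rodier and Etheridge [FE] observed in simulations that the ratchet clicks quickly at the front, and that an Allee effect slows it down.

The rigorous theory is due to Madeira, Ortgiese and Penington. They constructed the infinite system [MOP1] and proved its convergence to a system of PDEs on bounded time intervals [MOP2]. In [MOP3] they bounded the mutation profile of the PDE, found its speed in the Fisher–KPP regime, and showed that deleterious mutations cannot surf deterministic waves. These results do not reach the time scale of a click.

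Hallatschek and Nelson [HN] argued that a deleterious mutant which takes over a front keeps it if it outruns the wave of wild types behind it. Rigorous work on noisy fronts, such as [BBS, T, EFHP], concerns a single type. Rigorous click-time asymptotics, such as [ISW], concern populations without space. I know of no earlier determination of the click time at a front.

### Results

All limits are as $N\to\infty$, and w.h.p. means with probability tending to one.

**Theorem A (sharp click time).** *Let $\beta\le1$, $0<\delta<\rho_1$, $0<\gamma<\alpha$ and $\varepsilon>0$.*

*(a) For every $s\in(0,1)$, w.h.p. both $\tau(\delta,0)$ and $\tau'\big(\ell/(c_0(1-\sqrt s))\big)$ exceed $K^{\alpha-\varepsilon}$.*

*(b) If $s\le0.3$, then w.h.p. $\tau(\delta,K^\gamma)\le K^{\alpha+\varepsilon}$.*

*Hence, for $s\le 0.3$ and any $0\le d_N\le K^\gamma$,*
$$\frac{\log\tau(\delta,d_N)}{\log K}\longrightarrow\frac{1+\sqrt s}{1-\sqrt s}\quad\text{in probability.}$$
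*The same holds for $\tau'(d_N)$ if also $d_N\ge\ell/(c_0(1-\sqrt s))$.*

The exponent does not depend on $\mu$, $r$ or $B$.

**Theorem B (weak Allee effect).** *Let $s\in(0,1)$ and $0<\delta<\rho_1$.*

*(a) For every $B\ge0$ and $d_N=O(\ell)$, there is $C$ such that w.h.p. $\tau(\delta,d_N)\le K^C$.*

*(b) If $\beta>2$, then for every $\varepsilon>0$, w.h.p. $\tau(\delta,0)\ge K^{\beta/2-1-\varepsilon}$.*

**Theorem C (strong Allee effect).** *Let $q_\pm$ be polynomials, nonnegative on $[0,\infty)$, with $\deg q_+<\deg q_-$ and $q_+>0$ on $(0,\infty)$. If $(1-\mu)q_+(0)<q_-(0)$, then for every $\delta>0$, w.h.p. $\tau(\delta,0)\ge\exp(N^{1/4})$.*

Some questions remain open. The constant $0.3$ is technical, although [HN] suggests that lasting clicks need some restriction on $s$. For $\beta>1$ we do not find the exponent, and for $1<\beta\le2$ we prove only the upper bound.

### Where the exponent comes from

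The roots of $\theta^2/2-c_j\theta+a_{j+1}=0$ are
$$\theta_j^\pm=c_j(1\pm\sqrt s).$$
We abbreviate $\theta^\pm=\theta_0^\pm$.

Heuristically, a type $1$ lineage gets a distance $x$ ahead of the unmutated tip with probability $e^{-\theta^+x}$. When the tip catches up, it meets about $e^{\theta^-x}$ descendants of that lineage per unit length. They block it if $e^{\theta^-x}\ge K$. The probability of this is $K^{-\theta^+/\theta^-}=K^{-\alpha}$.

The idea that rare excursions govern a noisy front comes from [BDMM], and a similar ratio of decay rates appears for neutral pushed fronts in [BHK, T]. The difficulty here is that the system is not monotone, and mutants may dominate behind the tip without a click. The main new tool is Lemma 5, a stochastic version of Kato's inequality. It bounds the excess of mutants as if they immigrated from $R_0$ at a bounded rate.

## 2. Tools

Throughout, $C$ denotes large and $\kappa$ small positive constants. The walk has generator $\mathcal A$ and semigroup $P_t$. The particle system has generator $\mathcal L$, and $\Gamma$ denotes the rate of predictable quadratic variation.

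### 2.1 Hydrodynamics along the whole path

This subsection also applies to the rates of Theorem C. Let $|\cdot|$ be the $\ell^1$ norm, and put $(\mathsf Bz)_k=\rho_kz_k+\mu s_{k-1}z_{k-1}$, with $z_{-1}=0$. The limit equation is
$$\partial_tu=\tfrac12u''+q_+(U)\mathsf Bu-q_-(U)u,\qquad U=|u|. \tag{2}$$

Let $\tau_{\rm bad}$ be the first time $t$ at which one of the following happens:

- $U>C_0$ at some deme.
- More than $N^4(1+t)$ demes have been visited.
- For one of $U,u_0,\dots,u_N$, Duhamel's formula for (2), with semigroup $P$, is wrong by more than $N^{-1/5}$ at some deme, over some interval $[t',t]$ of length at most one.

**Lemma 1.** *For $C_0$ large, $\mathbb P(\tau_{\rm bad}\le\exp(N^{1/4}))\le\exp(-N^{1/4})$ for large $N$.*

*Proof.* Stop when $U$ first exceeds $C_0$. New demes are visited at rate $O(N^3)$, which disposes of the second item.

For fixed $t',t,x$, the Duhamel error is the terminal value of a martingale with jumps at most $1/N$. This is the Green's function representation used in [MOP2]. Let $p_u$ be the transition kernel of the walk. Then $\sum_yp_u(y)^2\le1$ and
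$$L^2\sum_y\big(p_u(y+L^{-1})-p_u(y)\big)^2=-\frac{d}{du}\sum_yp_u(y)^2.$$
So the bracket of the martingale is at most $C/N$. By Freedman's inequality, the error exceeds $N^{-1/4}$ with probability at most $2e^{-\kappa\sqrt N}$.

Take $t',t$ in a grid of mesh $N^{-10}$. The probability that more than $\sqrt N$ events involve a given deme in one grid step is at most $e^{-\sqrt N}$. Demes further than $N$ from all visited demes can be ignored. A union bound over $\exp(O(N^{1/4}))$ cases now disposes of the third item.

Finally, $U(q_+-q_-)\le-1$ for $U$ above some constant $C'$. On $[n,n+1]$, the function $U$ is within $N^{-1/5}$ of its Duhamel expression. By the maximum principle, the supremum of that expression decreases at rate at least one while it exceeds $C'+1$. By induction on $n$, $U$ never reaches a large $C_0$. ∎

**Conventions.** We stop the process at $\tau_{\rm bad}$. Any event whose probability we bound from below is understood to include the event that $\tau_{\rm bad}$ occurs first. Except in Theorem C, all times are at most a fixed power of $K$.

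We write *w.o.p.* for "with probability $1-O(K^{-p})$ for every $p$". When we estimate expectations of quantities bounded by a power of $K$, we also stop at the first failure of a w.o.p. statement. In each lemma, "time $0$" may be any stopping time, and the bounds are uniform in the past.

**Local limits.** Before $\tau_{\rm bad}$ we have $U(t)=P_hU(t-h)+O(h)+o(1)$, and likewise for each $u_k$. By the local central limit theorem and the continuity of $f$, these functions are asymptotically equicontinuous.

Take any realisations and any points $(t_N,x_N)$ with $t_N<\tau_{\rm bad}$, and move these points to the origin. Along a subsequence, the densities converge locally uniformly to a bounded nonnegative mild solution of (2). Here $u_\infty=U-\sum_ku_k$ is counted as an extra type with $s_\infty=0$. We call such a solution a *local limit*. Either it is *ancient*, meaning defined for all $t\le0$, or it starts from unmutated initial data.

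Both $U$ and $u_{\le j}=\sum_{k\le j}u_k$ satisfy $\partial_tv\ge\frac12v''-Cv$ in the limit. We therefore have the following facts for $v=U$ or $v=u_{\le j}$, and $N$ large.

**(E)** For each $\varepsilon>0$ there is $h>0$ such that $|v(t,x)-v(t,y)|\le\varepsilon$ when $|x-y|\le h$.

**(H)** For all $\varepsilon,W,T>0$ there is $\kappa$ such that $v(t,x)\ge\varepsilon$ implies $v(t',x')\ge\kappa$ when $1\le t'-t\le T$ and $|x'-x|\le W$.

### 2.2 Types in the limit equation

Given $j$ and $\nu\in(0,1)$, choose $k_0$ with $s_{k_0}\le\rho_j$, and put $w_k=\nu^{\min(k,k_0)-j}$ for $k\ge j$. These weights are bounded below, and
$$s_k\big((1-\mu)w_k+\mu w_{k+1}\big)\le(\rho_j+\nu)w_k\qquad(k\ge j). \tag{3}$$
Thus $|e^{I\mathsf B}z|\le C_\nu e^{(\rho_j+\nu)I}|z|$ when $z$ is supported on types at least $j$.

For the unit vector $e_k$ we have $(\mathsf B-\rho_k)e^{I\mathsf B}e_k=\mu s_ke^{I\mathsf B}e_{k+1}$. Hence $z=e^{-\rho_kI}e^{I\mathsf B}e_k$ increases to a limit as $I\to\infty$, and
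$$\rho_k|z|\le|\mathsf Bz|\le\min\big(s_k,\ \rho_k+o(1)\big)|z|. \tag{4}$$
Let $\pi$ be the limit for $k=0$, so that $\pi_0=1$.

Let $\mathsf W$ be a Brownian motion from $x$. Evaluating $q_\pm$ at $U(t-t',\mathsf W_{t'})$, the Feynman–Kac formula for (2) reads
$$u(t,x)=\mathbb E\Big[e^{-\int_0^Sq_-}\,e^{I(S)\mathsf B}\,u(t-S,\mathsf W_S)\Big],\qquad I(S)=\int_0^Sq_+, \tag{5}$$
for bounded stopping times $S$. Feynman–Kac formulae were also used for this system in [MOP3].

Call a solution *balanced* if $U\le|\pi|u_0$ and $\partial_tU\ge\frac12U''+g_0(U)U$. By (4) and (5), solutions with unmutated initial data are balanced. So are solutions with $u=u_0\pi$. This much holds for general rates.

**Lemma 2.** *Let $u$ be an ancient local limit with rates (1). If $u_{\le j}\equiv0$, then $U\le\rho_{j+1}$. If $\inf u_{\le j}>0$, then $U\ge\rho_j$.*

*Proof.* Let a deterministic $S$ tend to infinity in (5), and note that $I(S)\ge rS$.

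In the first case, (4) gives $|\mathsf Bu|\le\rho_{j+1}U$. So $\partial_tU\le\frac12U''+g_{j+1}(U)U$.

In the second case, the contribution to (5) of types above $j$ is relatively negligible, and (4) gives $|\mathsf Bu|\ge\rho_jU$. So $\partial_tU\ge\frac12U''+g_j(U)U$.

In both cases, compare with the corresponding ODE started in the distant past. ∎

If $u_{\le j}(0,0)=0$ in a local limit, then $u_{\le j}$ vanishes at all earlier times. Put $\bar\rho_j=(\rho_j+\rho_{j+1})/2$. By compactness, the particle system satisfies:

**(P)** For $j\in\{0,1\}$, $U(t,x)\ge\bar\rho_j$ implies $u_{\le j}(t,x)\ge\kappa$.

### 2.3 Exponential sums

Let $X_i$ and $k_i$ be the positions and types of the individuals. For $\theta>0$ put
$$Z^\theta=\sum_ie^{\theta X_i},\qquad H^\theta=\frac{\log Z^\theta}{\theta},\qquad E^\theta=H^\theta-\frac\ell\theta,\qquad c_j(\theta)=\frac\theta2+\frac{a_j}\theta.$$
Subscripts restrict the sum to a subpopulation. Note that $c_1(\theta^\pm)=c_0$.

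Individuals to the left of $x$ contribute at most $CKe^{\theta x}$ to $Z^\theta$. Splitting the sum at $E^{\theta'}$ gives, for $\theta\le\theta'$,
$$R\le H^{\theta'}\le H^\theta,\qquad E^\theta\le E^{\theta'}+C,\qquad E^\theta\le R+C. \tag{6}$$
At most $Ke^{\theta(E^\theta-x)}$ individuals lie to the right of $x$. So by (E), *$U(t,x)=o(1)$ whenever $x-E^\theta(t)\to\infty$.*

Suppose $\beta\le1$. Take a set of individuals of types at least $j$, together with all their descendants. By (3),
$$\mathcal L\sum w_{k_i}e^{\theta X_i}\le\big(\theta c_j(\theta)+C\nu\big)\sum w_{k_i}e^{\theta X_i}. \tag{7}$$
For the set of all mutants, (7) holds with $j=1$ and an extra term $CZ_0^\theta$. Since $\nu$ is arbitrary, the maximal inequality shows that w.h.p.
$$H^\theta(t)\le H^\theta(0)+c_0(\theta)t+o(\ell)\qquad\text{for }t=O(\ell). \tag{8}$$

Let $\Delta\asymp\sqrt\ell$ and $b=\ell^{7/8}$. Comparison with a branching walk of constant birth rate gives:

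**(Y)** W.o.p., during a given time interval of length $\Delta$, each individual has at most $K^{o(1)}$ descendants. They and it stay within distance $b$ of its starting point.

### 2.4 Moving a population along a line

Let $\mathcal P$ be either the set of all individuals of type at most $j$, or one type $j$ individual with its type $j$ descendants.

**Lemma 3.** *Fix $\varepsilon>0$ and let $v$ lie in a bounded set. There are $W,\kappa$ with the following property. Suppose $[x,x+1]$ contains $n\ge1$ members of $\mathcal P$. Let $n(t)$ be their number in the window $\{y:|y-x-vt|\le W\}$. Suppose $g_j(U)\ge g$ in the window before a stopping time $\sigma$. For $t_1>0$ put*
$$\gamma=g-v^2/2-\varepsilon,\qquad m=\min(1,e^{\gamma t_1}).$$

*(a) $\mathbb P\big(\sigma>t_1,\ n(t_1)\le\kappa ne^{\gamma t_1}\big)\le e^{-\kappa mn}$.*

*(b) Let $Q\ge0$ be a supermartingale with $Q(0)\le\frac12$ that never jumps when $\mathcal P$ changes. With probability at least $\kappa m$, we have $Q<1$ on $[0,t_1\wedge\sigma]$, and either $\sigma\le t_1$ or $n(t_1)\ge1$.*

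*Proof.* For small $\omega>0$, choose $\theta$ with $L^2\sinh(\theta/L)\sin(\omega/L)=v\omega$. Then $e^{(\theta+i\omega)y}$ is an eigenfunction of $\mathcal A-v\partial_y$ with a real eigenvalue, which tends to $-(v^2+\omega^2)/2$.

Let $W$ be the first positive zero of $\cos(\omega y)$. Let $\psi$ be $e^{\theta y}\cos(\omega y)1_{\{|y|\le W\}}$, normalised to have maximum one. Then $(\mathcal A-v\partial_y)\psi\ge-\frac12(v^2+\varepsilon)\psi$.

We use a product functional, as in McKean's representation. Put
$$\chi(t,y)=\varepsilon'me^{-\gamma t}\psi(y-x-vt)\le\varepsilon',\qquad \Pi(t)=\prod_{i\in\mathcal P}\big(1-\chi(t,X_i)\big).$$
Each member of $\mathcal P$ gives birth into $\mathcal P$ at rate at least $\rho_jq_+$. So before $\sigma$,
$$(\partial_t+\mathcal L)\Pi\le-\Pi\sum_{i\in\mathcal P}\frac{\partial_t\chi+\mathcal A\chi+g_j(U)\chi-C\chi^2}{1-\chi}(t,X_i)\le0$$
if $\varepsilon'$ is small.

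Now $\Pi(0)\le\exp(-\varepsilon'mn\min_{[0,1]}\psi)$ and $\Pi(t_1)\ge\exp(-2\varepsilon'me^{-\gamma t_1}n(t_1))$. Markov's inequality gives (a).

For (b), stop also when $Q\ge1$. The processes $1-\Pi$ and $(1-Q)^+$ are nonnegative submartingales without common jumps, so their product is a submartingale. It starts above $\kappa m$ and is at most one. Its terminal value is zero outside the event in (b). ∎

A *$j$-colony at $x$* consists of at least $\ell^2$ individuals of type at most $j$ in $[x,x+1]$. Let $\Phi_j$ be the largest $x$ at which there is one.

**Lemma 4.** *Let $j\in\{0,1\}$ and $B\ge0$.*

*(a) Let $0<c<c_j$ and let $T$ be large. If there is a $j$-colony at $x$, then w.o.p. at time $T$ the interval $[x+cT+2,x+cT+3]$ contains a $j$-colony or at least $\kappa_TK$ individuals.*

*(b) Given an individual of type at most $j$, with probability at least $\kappa$ a $j$-colony appears within distance $C$ and time $\sqrt\ell$.*

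*(c) There is $C_1$ with the following property. If $[x,x+1]$ contains $n\ge\ell^2$ individuals of type at most $j$, then for each $\varepsilon>0$, w.o.p.*
$$U(t,y)\ge\rho_j-\varepsilon\quad\text{whenever}\quad t\ge C_1\big(\log^+(K/n)+|y-x|\big)+\sqrt\ell.$$

*Proof.* (a) Choose $\varepsilon,\delta'>0$ with $g_j>c^2/2+2\varepsilon$ on $[0,\delta']$. Apply Lemma 3(a) with $v=c$ and $t_1=T-1$, where $\sigma$ is the first time that $U>\delta'$ in the window.

If $\sigma\le t_1$, use (H). Otherwise, w.o.p. $n(t_1)\ge\kappa\ell^2e^{\varepsilon t_1}$. In the last unit of time, each of these individuals survives and walks into the target with probability bounded below. Since death rates are bounded, these events contain independent events of probability bounded below. A Chernoff bound finishes the proof.

(b) Take $v=0$, $t_1=\sqrt\ell$ and $g=\min_{[0,\bar\rho_j]}g_j>0$. Let $\sigma$ be the first time that $U\ge\bar\rho_j$ in the window. If $\sigma\le t_1$, then (P) and (E) give a colony. Otherwise use Lemma 3(a).

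(c) Run the argument of (a) with the $v$, $g$ and $\sigma$ of (b). When $\sigma$ occurs, use (P) and apply (H) to $u_{\le j}$. This gives constants $T_0,\delta_0$ such that:

**(D)** W.o.p., $n\ge\ell^2$ individuals of type at most $j$ in a unit interval lead, after time $T_0$, to at least $\min(2n,\delta_0K)$ in that interval and in each adjacent one.

Iterate (D) and use (H). Every local limit around points $(t,y)$ as in (c) is then ancient and has $\inf u_{\le j}>0$. Lemma 2 concludes. ∎

## 3. The lower bound in Theorem A

In this section and the next, $\beta\le1$.

### 3.1 The excess of mutants

**Lemma 5.** *Fix $j\in\{0,1\}$ and $\theta,\varepsilon,h_0>0$. There are functions $\Lambda$ and $\mathcal D\ge0$ of the configuration such that*
$$-Ce^{\theta R_j}\le\Lambda\le CZ^\theta_{>j}, \tag{9}$$
$$\sum_{k_i>j,\ X_i>x+h_0}e^{\theta X_i}\le C\Big(\Lambda^++e^{\theta R_j}+\sum_{k_i\le j,\ X_i>x}e^{\theta X_i}\Big)\quad\text{for all }x\ge-\infty, \tag{10}$$
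$$\mathcal L\Lambda\le(\theta^2/2+a_{j+1}+\varepsilon)\Lambda-\mathcal D+Ce^{\theta R_j}. \tag{11}$$
*Moreover, the jumps of $\Lambda$ are at most $Ce^{\theta R}$ in size, and*
$$\Gamma\Lambda\le Ce^{\theta R}\big(\Lambda^++\mathcal D+e^{\theta R_j}\big). \tag{12}$$

The point is that the source term in (11) is that of a single individual at $R_j$.

*Proof.* It suffices to prove (11) with $C\varepsilon$ in place of $\varepsilon$, for small $\varepsilon$.

Let $A=4/(\rho_j-\rho_{j+1})$, and assume $4A\varepsilon\le r$. For $k>j$, take the weights of (3) for $j+1$, with $\nu\le1/A$. Choose $\nu$ so small that
$$\bar g:=(\rho_{j+1}+\nu)q_+-q_-\le a_{j+1}+\varepsilon\quad\text{on }[0,C_0].$$
For $k\le j$ put $w_k=-A$. Then for every $k$,
$$q_+s_k\big((1-\mu)w_k+\mu w_{k+1}\big)-q_-w_k\le\bar g\,w_k-2r1_{\{k\le j\}}.$$

By (E), choose $h\le\min(h_0,1)/2$ such that $\bar g(U)$ varies by at most $\varepsilon$ over distances $2h$. Let $\varphi$ be a $C^2$ probability density supported in $[-h,h]$. For real $z$ put
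$$V(z)=\sum_iw_{k_i}\varphi(z-X_i),\qquad P(z)=\sum_{k_i\le j}\varphi(z-X_i).$$
Then $\sum_i|w_{k_i}|\varphi(z-X_i)=V+2AP$. Evaluating $\bar g(U)$ at the deme nearest to $z$, we get
$$\mathcal LV\le\mathcal AV+\bar gV+\varepsilon(V+2AP)-2rP.$$
Let $n(z)$ be the number of individuals within distance one of $z$. Since $\varphi'^2\le C\varphi$,
$$\Gamma V\le C(V+2AP)+CL^{-2}n. \tag{13}$$

For a large constant $M$ define
$$\Psi(v)=M\log\big(\varepsilon+(1-\varepsilon)e^{v/M}\big),$$
$$\Lambda=\int e^{\theta z}\Psi(V)\,dz,\qquad \mathcal D=r\int e^{\theta z}\Psi'(V)P\,dz.$$
The function $\Psi$ is increasing and convex, with $\Psi(0)=0$ and $\Psi''\le\Psi'/M$. On $[0,\infty)$ we have $1-\varepsilon\le\Psi'\le1$. On $(-\infty,0]$, both $\Psi(v)$ and $v\Psi'(v)$ are bounded.

Since $V(z)<0$ is possible only for $z\le R_j+h$, we obtain (9) and
$$\int e^{\theta z}V^+\,dz\le C(\Lambda^++e^{\theta R_j}).$$
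To get (10), integrate $\sum_{k_i>j}w_{k_i}\varphi(z-X_i)\le V^++AP$ against $e^{\theta z}$ over $z>x+h$.

Take $M$ larger than every jump of $V$. Then $\Psi'$ changes by a factor at most $e$ across a jump, so
$$\mathcal L\Psi(V)\le\Psi'(V)\big(\mathcal LV+2\Gamma V/M\big).$$
Convexity gives $\Psi'(V)\mathcal AV\le\mathcal A\Psi(V)$. For $M$ large, (13) therefore yields
$$\mathcal L\Psi(V)\le\mathcal A\Psi(V)+\Psi'(V)\big((\bar g+2\varepsilon)V-rP\big)+CL^{-2}n.$$
Where $V\ge0$, the term $\Psi'(V)(\bar g+2\varepsilon)V$ is at most $(a_{j+1}+3\varepsilon)\Psi(V)/(1-\varepsilon)$. Where $V<0$, it is bounded.

By (10), and because $K=O(L^2)$,
$$L^{-2}\int e^{\theta z}n\,dz\le CL^{-2}Z^\theta\le Ce^{\theta R_j}+o(1)\Lambda^+.$$
Integrating against $e^{\theta z}$ and using (9) gives (11).

Finally, consider an event that changes $V$ by a function $\zeta$. The support of $\zeta$ has bounded length and lies to the left of $R+1$. So $\Lambda$ changes by at most $C\int e^{\theta z}\Psi'(V)|\zeta|\le Ce^{\theta R}$. By Cauchy–Schwarz, the square of the change is at most $Ce^{\theta R}\int e^{\theta z}\Psi'(V)\zeta^2$. Summing over events and using (13) gives (12). ∎

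### 3.2 Stability of the tip

Fix $j\in\{0,1\}$ and $\theta_j^-<\theta'<\theta''<\theta_j^+$. Take $c<c_j$ so close to $c_j$ that
$$\theta^2/2+a_{j+1}<c\theta\quad\text{for }\theta\in[\theta',\theta''].$$
With $T$ as in Lemma 4(a), define
$$F(t)=\max_{0\le nT\le t}\big(\Phi_j(nT)+c(t-nT)\big),\qquad \sigma_y=\inf\{t:R(t)\ge F(t)+y\ell\}.$$
Measure the initial lead of the less fit types by
$$Y(\theta)=\ell^{-1}\big(\max(R,H^\theta_{>j})-\Phi_j\big)\quad\text{at time }0.$$
Strict inequalities involving $Y$ are required to hold with a fixed margin.

**Proposition 6.** *Suppose $Y(\theta')<y<1/\theta'$.*

*(a) Fix $h_0>0$. W.o.p. the following hold before $\sigma_y$: $F(nT)=\Phi_j(nT)$ for every $n$; $R_j\ge F-C$; and only $o(K)$ individuals lie to the right of $R_j+h_0$.*

*(b) If $Y(\theta'')<y'<y$, then for every $p$,*
$$\mathbb P(\sigma_y\le t)\le\mathbb P(\sigma_{y'}\le t)\,K^{-\theta''y+o(1)}\big(K^{\theta''y'}+t\big)+O(K^{-p}).$$

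*(c) Fix $\theta\in[\theta',\theta'']$. W.o.p. every subinterval of $[0,\sigma_y)$ of length $\ell^2$ contains a time at which $Z^\theta\le K^{o(1)}Z^\theta_{\le j}$.*

*Proof.* For $\theta\in[\theta',\theta'']$, take $\Lambda$ from Lemma 5 with $\varepsilon$ small and $h_0\le1$. Put $\Xi=e^{-\theta F}\Lambda$.

**Step 1: concentration.** Fix $z>Y(\theta)$. Before $\sigma_z$, and between multiples of $T$, the drift of $\Xi$ is at most
$$-\kappa\,\Xi^+-e^{-\theta F}\mathcal D+CK^{\theta z}.$$
Let $J=C'K^{\theta z}$ with $C'$ large. By (12) and the bound $e^x\le1+x+x^2$ for $x\le1$, the drift of $e^{\Xi/J}$ is at most
$$e^{\Xi/J}\big(C-\kappa\,\Xi^+/(2J)\big)\le C.$$
A jump of $F$ moves $\Xi$ towards zero, so it increases $e^{\Xi/J}$ by at most one. Also $\Xi(0)\le J$ by (9). Optional stopping shows that w.o.p.
$$\Xi\le C'\ell^2K^{\theta z}\quad\text{up to time }\sigma_z. \tag{14}$$

**Step 2: proof of (a).** At a time $nT$ there is no $j$-colony at any $x>F$. Apply (10) with $x=F$, and (14) with $\theta=\theta'$ and $z=y$. At times $nT<\sigma_y$ we get
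$$\#\{i:X_i>F+1\}\le K^{\theta'y+o(1)}. \tag{15}$$
Since $\theta'y<1$, this is $o(K)$.

Suppose $F(nT)=\Phi_j(nT)$ but $F((n+1)T)>\Phi_j((n+1)T)$. Then $F((n+1)T)=F(nT)+cT$. The target interval of Lemma 4(a) lies to the right of $F+1$ and contains no colony. It therefore contains $\kappa_TK$ individuals, contradicting (15). This proves the first claim.

W.o.p. some member of the colony at $\Phi_j(nT)$ survives and stays within distance one for time $T$. Hence $R_j\ge F-C$. The last claim follows from (14) and (10) with $x=R_j$.

**Step 3: a drift inequality.** Let $\Delta=T\lceil\sqrt\ell\rceil$, and let $t<\sigma_y$ be a multiple of $\Delta$. For $k\le j$ put
$$S_k=\max_{i:\,k_i=k}e^{\theta(X_i-F)},$$
with $S_{-1}=0$. Write $\mathbb E_t$ for conditional expectation at time $t$, restricted to the event $t+\Delta<\sigma_y$. We claim that
$$\mathbb E_tS_k(t+\Delta)\le\tfrac14S_k(t)+K^{o(1)}\big(1+S_{k-1}(t)\big). \tag{16}$$

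Classify the type $k$ individuals at time $t+\Delta$ by their ancestor at time $t$. By (Y), the last term of (16) covers ancestors of lower type, and ancestors to the left of $F(t)+3b$.

Take any other ancestor, at position $X$, and call its type $k$ descendants, itself included, its *family*. Suppose the family has more than $(2b+2)\ell^2$ members at time $t+\Delta$. Then it contains a colony, so $F(t+\Delta)\ge X-b$. Such a family contributes at most $e^{2\theta b}=K^{o(1)}$ to the maximum.

For smaller families, let $G$ be the *average* of $e^{\theta X_i}$ over the family, with $G=0$ after extinction. By (15), (Y) and (E), the family only visits demes where $U=o(1)$. Its birth rates are thus $a_k+o(1)$ and its death rates are $o(1)$.

If the family has $n$ members, a birth by $i$ changes $G$ by $(e^{\theta X_i}-G)/(n+1)$. These changes sum to zero, and their absolute values sum to at most $2G$. A death increases $G$ by at most $2G/n$. Therefore
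$$\mathcal LG\le(\theta^2/2+o(1))G.$$
There is no colony to the right of $F(t)$, so the sum of $e^{\theta(X-F(t))}$ over these ancestors is at most $C\ell^2S_k(t)$. In expectation, the small families contribute at most
$$Cb\,\ell^4e^{(\theta^2/2-c\theta+o(1))\Delta}S_k(t)\le\tfrac14S_k(t).$$
This proves (16).

By (Y), $R_j\le R_j(t)+b$ throughout $[t,t+\Delta]$. So (9) and (11) give
$$\mathbb E_t\Xi^+(t+\Delta)\le\tfrac14\Xi^+(t)+K^{o(1)}\sum_{k\le j}S_k(t).$$
Choose constants $1\le A_k\le K^{o(1)}$, in decreasing order of $k$, so that $\Theta=\Xi^++\sum_{k\le j}A_kS_k$ satisfies
$$\mathbb E_t\Theta(t+\Delta)\le\tfrac12\Theta(t)+K^{o(1)}. \tag{17}$$
By (10), $e^{\theta(R-F)}\le C\Theta$.

**Step 4: proof of (b) and (c).** Take $\theta=\theta''$. Let $t_0$ be the first multiple of $\Delta$ after $\sigma_{y'}$. By (Y) and (14), w.o.p. $t_0<\sigma_y$ and $\Theta(t_0)\le K^{\theta y'+o(1)}$.

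If $\sigma_y$ falls in a later block $(t',t'+\Delta]$, then (Y) gives $\Theta(t')\ge K^{\theta y-o(1)}$. Apply Markov's inequality with (17) and sum over the blocks. This proves (b).

For (c), (17) shows that $\Theta$ contracts by a factor $3/4$ in expectation while it is above some level $K^{o(1)}$. It stays above that level for $n$ consecutive blocks with probability at most $K^C(3/4)^n$. When it is below that level, (10) gives
$$Z^\theta\le K^{o(1)}e^{\theta F}+CZ^\theta_{\le j}.$$
By (a), $e^{\theta F}\le Z^\theta_{\le j}$ at these times. ∎

**Proof of Theorem A(a).** Apply Proposition 6 with $j=0$ from the initial state, where $Y=o(1)$. Choose $\theta',\theta''$ and $y<1/\theta'$ so that $\theta''y>\alpha-\varepsilon$. By (b), w.h.p. $\sigma_y>K^{\alpha-\varepsilon}$.

Before $\sigma_y$, part (a) gives $R-R_0\le y\ell+C<\ell/\theta^-$. If a deme $x>R_0$ had $U\ge\delta$, then by (E) there would be $\kappa K$ individuals to the right of $R_0+h_0$, for a small fixed $h_0$. This contradicts (a). ∎

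## 4. The upper bound in Theorem A

Let $s\le0.3$. We use this only through the inequalities
$$\theta_1^-<\theta^-<c_1<c_0<\theta_1^+,\qquad \frac{a_0}{1-s}+g_0(\rho_1)<2a_0. \tag{18}$$
The last one holds because $g_0(\rho_1)=a_0s(1+\beta(1-s))\le a_0s(2-s)$.

Below, $\varepsilon$ is small. Constants multiplying $\varepsilon$ do not depend on it, while times written $O(\ell)$ may.

We first show that a mutant front with a large lead keeps it. We then show that such a lead arises with probability $K^{-\alpha-C\varepsilon}$ from a well-shaped front. Finally, we show that this attempt can be repeated often enough.

### 4.1 Mutants block the fittest class

By (18), we can fix $\theta_*>c_0^2/c_1$ and $\delta_*>0$ with
$$\theta_*^2/2+g_0(\rho_1-\delta_*)<c_0^2.$$
Fix also $c_*\in(c_0^2/\theta_*,\,c_1)$. Call a deme *saturated* if $U\ge\rho_1-\delta_*$ there.

**Lemma 7.** *Suppose $H_0^{c_0}(0)\le z\le x_0$, with $x_0-z=O(\ell)$. Let $G(t)$ start at $z$, move at speed $c_0$ until it reaches $x_0$, and then move at speed $c_*$. W.h.p., $R_0\le G+o(\ell)$ up to the first time that a type $0$ individual occupies an unsaturated deme to the right of $x_0$.*

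*Proof.* We always have $\mathcal LZ_0^{c_0}\le(c_0^2+O(L^{-2}))Z_0^{c_0}$. So w.h.p. $H_0^{c_0}\le G+\sqrt\ell$ until $G$ reaches $x_0$.

From then on, consider
$$Q=\sum_{k_i=0}\big(e^{\theta_*(X_i-x_0)}+C'e^{c_0(X_i-x_0)}\big),$$
which starts below $K^{o(1)}$. To the right of $x_0$, the first summand grows at rate at most $c_0^2$. To the left of $x_0$, it is at most $e^{c_0(X_i-x_0)}$. Hence $\mathcal LQ\le\theta_*c_*Q$ for $C'$ large, and the maximal inequality applies. ∎

For a large constant $D$, call a state *escaped* if
$$E^{c_1}\le\Phi_1-\frac{\ell}{2c_1}\qquad\text{and}\qquad R_0\le\Phi_1-D\ell.$$

**Lemma 8.** *If $D$ is large enough, then from an escaped state, w.h.p. the event defining $\tau(\delta,K^\gamma)$ occurs within time $CK^\gamma$.*

*Proof.* Apply Proposition 6 with $j=1$ and $c>(c_1+c_*)/2$. By (6), $Y(\theta')\le1/\theta'-1/(2c_1)+o(1)$ for $\theta'\le c_1$. Since $\theta_1^+/\theta_1^-=\alpha$, we can arrange $\theta''y>\gamma$. Then w.h.p. $\sigma_y>CK^\gamma$.

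Before $\sigma_y$, the increments of $\Phi_1(nT)$ lie between $cT$ and $C\ell$. Put $x_0=\Phi_1(0)$. Each $x\ge x_0$ that is passed lies within $C\ell$ of a colony present by time $(x-x_0)/c$. By Lemma 4(c),
$$U(t,x)\ge\max(\delta,\rho_1-\delta_*)\quad\text{for }x_0\le x\le x_0+ct-C'\ell,$$
where $C'$ does not depend on $D$.

Apply Lemma 7 with $z=x_0-(D-2/c_0)\ell$, which is allowed by (6). For $D$ large, $G(t)+\ell\le x_0+ct-C'\ell$ whenever $G(t)\ge x_0-\ell$. So type $0$ cannot reach an unsaturated deme to the right of $x_0$, and $R_0\le G+o(\ell)$ persists. The part of the saturated interval to the right of $R_0$ eventually grows at speed at least $c-c_*>0$. ∎

Say that type $0$ is *$\eta$-free* if $R_0\ge E^{\theta^-}-\eta\ell$.

**Lemma 9.** *There is $C$ such that the following holds for small $\eta>0$ and $v_0\in[\theta^-,c_1)$. Suppose there is a $1$-colony at $0$ and $H^{v_0}\le\eta\ell$.*

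*(a) W.h.p., within time $O(\ell)$, either type $0$ is $C\eta$-free or the state is escaped.*

*(b) If $v_0=\theta^-$ and $H_0^{c_0}\le-\ell/\theta^--C\eta\ell$, then w.h.p. the state is escaped within time $O(\ell)$.*

*Proof.* The predicted edge of the mutant bulk is
$$\xi(t)=\min_{v_0\le v\le c_1}\big(c_1(v)t-\ell/v\big).$$
Its slope lies in $[c_1,c_0]$. The minimum is attained at $v_0$ until $\xi$ reaches
$$x_0=\frac{v_0\ell}{a_1-v_0^2/2}.$$
Let $\sigma$ be the first time that $R_0>\xi(t)-C'\eta\ell$, where $C'$ is a large constant. Fix a large $T_*$ and work on $t\le\sigma\wedge T_*\ell$.

*Upper bound.* Before $\sigma$ we have $Z_0^v\le CKe^{v\xi(t)}\le Ce^{vc_1(v)t}$. Apply (7) to the mutants, with this source term. W.h.p.,
$$E^v(t)\le c_1(v)t-\ell/v+2\eta\ell\qquad\text{for all }v\in[v_0,c_1]. \tag{19}$$
It suffices to check this on a fine finite grid of $v$, because $H^v$ is monotone in $v$.

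*Saturation.* For $v\in[v_0,c_1)$ put
$$t_v=\frac{(1-3c_1\eta)\ell}{a_1-v^2/2}.$$
By (19), $vt\ge E^v(t)+\eta\ell$ for $t\le t_v$. So the density is $o(1)$ near this ray. If $t_v<\sigma\wedge T_*\ell$, Lemma 3(a) gives, w.o.p., at least $K^{1-4c_1\eta}$ individuals of type at most $1$ in a unit interval within $O(1)$ of $vt_v$. By Lemma 4(c), the demes within distance one of $vt_v$ are saturated from time $t_v+C\eta\ell$ onwards.

Every integer $x\ge x_0$ equals $vt_v$ for some $v$, and $\xi(t_v)\le vt_v$. So $x\le\xi(t)-C'\eta\ell$ implies $t\ge t_v+C'\eta\ell/c_0$. For $C'$ large, the whole interval $[x_0,\xi(t)-C'\eta\ell]$ is therefore saturated. Lemma 7 thus applies up to time $\sigma\wedge T_*\ell$.

*Proof of (a).* If $\sigma\le T_*\ell$, apply (19) at the minimising $v$, and then (6). This shows that type $0$ is $C\eta$-free at time $\sigma$.

Suppose $\sigma>T_*\ell$. By (19), the density is $o(1)$ along the ray of speed $c_1-\eta/(2T_*)$. Lemma 3(a) gives $\Phi_1(T_*\ell)\ge(c_1T_*-\eta)\ell$. Lemma 7 with $z=x_0$ gives $R_0(T_*\ell)\le x_0+c_*T_*\ell+o(\ell)$. Together with (19) for $v=c_1$, these show that the state is escaped if $T_*$ is large.

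*Proof of (b).* Now $\xi$ has slope $c_0$ until it reaches $x_0$, and slope greater than $c_*$ afterwards. Use Lemma 7 with $z=\xi(0)-C\eta\ell$. Extending $\xi$ linearly to negative times,
$$G(t)\le\xi(t-C\eta\ell/c_0)\le\xi(t)-Cc_1\eta\ell/c_0.$$
For $C$ large, this rules out $\sigma\le T_*\ell$. ∎

### 4.2 The cost of a click

**Lemma 10.** *Let an individual of type $k\in\{0,1\}$ stand at $0$. Call it and its descendants new, and everyone else old. Fix $\theta>0$ and $v\ge c_k(\theta^-)$, and let $t_1\asymp\ell$. With probability at least $K^{-\varepsilon}e^{(g-v^2/2)t_1}$, at time $t_1$ there is a type $k$ individual at $vt_1+o(\ell)$, and*
$$H^{\theta^-}_{\rm new}\le vt_1+\varepsilon\ell,\qquad H^\theta_{\rm old}\le H^\theta(0)+c_0(\theta)t_1+\varepsilon\ell.$$
*One may always take $g=-C$. One may take $g=a_k$ if $\theta=c_0\le v$ and $E^{c_0}(0)\le-\ell/(2c_0)$.*

*Proof.* Divide $[0,t_1]$ into $O(\sqrt\ell)$ stages of length $\Delta$. Each stage starts with a *founder* of type $k$. Apply Lemma 3(b) to the founder and its type $k$ descendants, with an error parameter much smaller than $\varepsilon$. A member in the window at the end of the stage is the next founder.

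From (7) we form two supermartingales, each normalised to start the stage at $1/4$:

- the discounted weighted sum over old individuals, with exponent $\theta$;
- the discounted weighted sum, with exponent $\theta^-$, over new individuals outside the current founder's family.

Let $Q$ be their sum, omitting an empty term.

While $Q<1$, each weighted sum exceeds the growth allowed by (7) by a factor at most $4$ per stage. Over all stages this factor is $K^{o(1)}$. By (Y), the family of a founder chosen at time $t$ adds at most $K^{o(1)}e^{\theta^-vt}$ to the new sum. Since $v\ge c_k(\theta^-)$, the two stated bounds hold at all intermediate times, provided $\nu$ is small.

Under the additional hypothesis, these bounds leave $o(K)$ individuals near the window. The density there is $o(1)$, so the growth rate stays arbitrarily close to $a_k$ while $Q<1$.

Multiply the probabilities of the stages. The factors $\kappa$ contribute $K^{-o(1)}$, and the errors in position add up to $O(\sqrt\ell)$. ∎

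The next lemma turns a dominant share of an exponential sum into a leading position.

**Lemma 11.** *Let $j\in\{0,1\}$ and $\lambda=c_j+\varepsilon$, and suppose $Z^\lambda\le K^{o(1)}Z^\lambda_{\le j}$. With probability at least $\kappa$, within time $O(\ell)$, either*
$$H^{c_j-\varepsilon}\le\Phi_j+C_2\varepsilon\ell,$$
*or $j=1$ and type $0$ is $2\varepsilon$-free. Here $C_2$ does not depend on $\varepsilon$.*

*Proof.* Let $j=1$, and suppose type $0$ is not yet $2\varepsilon$-free. Then $R_0\le E^\lambda-\varepsilon\ell$ by (6), so $Z_0^\lambda=o(Z^\lambda)$. The source term in (7) is then negligible. For either $j$, we may therefore assume
$$H^\lambda(t)\le H^\lambda(0)+c_j(\lambda)t+o(\ell).$$
By (6), it suffices to find a $j$-colony within $C\varepsilon\ell$ of $H^\lambda$.

Individuals to the left of $E^\lambda-\varepsilon\ell$ contribute negligibly to $Z^\lambda_{\le j}$. The others occupy $O(\ell)$ unit intervals. So some $[x,x+1]$ contains $n$ individuals of type at most $j$, with
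$$\log n+\lambda x\ge\lambda H^\lambda(0)-o(\ell).$$
If $n\le K^\varepsilon$, use Lemma 4(b).

Otherwise, define $t_1=O(\ell)$ by $ne^{(a_j-\lambda^2/2)t_1}=K^\varepsilon$. Since $n\le CK$, we have $x\ge E^\lambda(0)-o(\ell)$. Since $\lambda>c_j(\lambda)$, the density near $x+\lambda t$ is $o(1)$ for $t\ge\varepsilon'\ell$, for any fixed $\varepsilon'>0$.

Apply Lemma 3(a) with $v=\lambda$, first with $g=-C$ up to time $\varepsilon'\ell\wedge t_1$, and then with $g=a_j-\varepsilon'$. For $\varepsilon'$ small, we obtain a colony at $x+\lambda t_1+O(1)$. Finally,
$$H^\lambda(t_1)-x-\lambda t_1\le\frac{\log n+(a_j-\lambda^2/2)t_1}{\lambda}+o(\ell)=\frac{\varepsilon\ell}\lambda+o(\ell).\qquad∎$$

Call a state *regular* if $H^{c_0}\le\Phi_0+C_2\varepsilon\ell$.

**Lemma 12.** *From a regular state, with probability at least $K^{-\alpha-C\varepsilon}$, an escaped state is reached within time $O(\ell)$.*

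*Proof.* W.h.p., within unit time a type $1$ individual is born within distance two of $\Phi_0$. Apply Lemma 10 to it with $\theta=c_0$, $v=\theta^+$ and $g=a_1$. Define $t_1$ by
$$(\theta^+-c_0)t_1=\ell/\theta^-+C'\varepsilon\ell,$$
with $C'$ large. Since $(\theta^+)^2/2-a_1=\theta^+(\theta^+-c_0)$, the run succeeds with probability at least $K^{-\alpha-C\varepsilon}$.

By Lemma 4(b), with probability at least $\kappa$ a $1$-colony then forms at its endpoint. Move the origin there. We have
$$H^{c_0}_{\rm old}\le-\ell/\theta^--(C'-C_2-3)\varepsilon\ell.$$
By (6) and the bound on the new individuals, $H^{\theta^-}\le2\varepsilon\ell$. All type $0$ individuals are old, so Lemma 9(b) applies with $\eta=2\varepsilon$. ∎

### 4.3 Repeating the attempt

An incomplete click could in principle leave the front in a state from which it neither clicks nor recovers. We now exclude this.

**Lemma 13.** *Suppose $Z^\lambda\le K^{o(1)}Z^\lambda_{\le1}$ for $\lambda=c_1+\varepsilon$. With probability at least $K^{-C\varepsilon}$, a regular or escaped state is reached within time $2\ell^2$.*

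*Proof.* Apply Lemma 11, and then Lemma 9(a) with $v_0=c_1-\varepsilon$. With probability at least $\kappa$, either the state becomes escaped or type $0$ becomes $C\varepsilon$-free.

In the second case, apply Lemma 10 to the individual at $R_0$, with
$$\theta=\theta^-,\qquad v=c_0(\theta^-)+1,\qquad t_1=C'\varepsilon\ell,\qquad g=-C.$$
Then apply Lemma 4(b). With probability at least $K^{-C\varepsilon}$, this gives $E^{\theta^-}\le\Phi_0-2\varepsilon\ell$.

Proposition 6 now applies with $j=0$, if $\theta'$ is close enough to $\theta^-$. By parts (b) and (c), w.h.p. the hypothesis of Lemma 11 for $j=0$ holds within time $\ell^2$. That lemma gives a regular state with probability at least $\kappa$. ∎

**Proof of Theorem A(b).** We use Proposition 6 for both $j=0$ and $j=1$, with the same $T$, and mark its objects with the index $j$.

Take $\theta_j'$ near $\theta_j^-$, $\theta_j''$ near $\theta_j^+$, and $y_j$ just below $1/\theta_j'$. Take $y'$ just above $y_0$. Since $\theta_1^-<\theta_0^-$, we can arrange that $y'<y_1$ and
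$$\theta_0''y_0+\theta_1''(y_1-y')\ge\alpha+2\kappa_0,$$
where $\kappa_0>0$ does not depend on $\varepsilon$.

Start from a regular state. By (6), (18) and $\Phi_1\ge\Phi_0$, for both values of $j$,
$$Y(\theta_j')\le1/\theta_j'-1/c_0+C\varepsilon<y_j,\qquad Y(\theta_j'')\le C_2\varepsilon.$$
Put $t_*=K^{C'\varepsilon}$ with $C'$ large. Proposition 6(b) for $j=0$ gives
$$\mathbb P(\sigma^0_{y_0}\le t_*)\le K^{-\theta_0''y_0+C\varepsilon}.$$
Before $\sigma^0_{y_0}$ we have $F^1\ge F^0-C$, by Proposition 6(a). So w.o.p. $\sigma^1_{y'}\ge\sigma^0_{y_0}$. Proposition 6(b) for $j=1$ then gives, for small $\varepsilon$,
$$\mathbb P(\sigma^1_{y_1}\le t_*)\le K^{-\alpha-\kappa_0}.$$

Until $\sigma^1_{y_1}$, Proposition 6(c) allows a fresh application of Lemma 13 in every period of length $4\ell^2$. For $C'$ large, a regular or escaped state therefore occurs during $[\ell^2,t_*]$, except with probability $2K^{-\alpha-\kappa_0}$.

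Define a *trial* as follows. It starts at a regular state. It ends at the first escaped state, or at the first regular state after time $\ell^2$. It *fails* if it has not ended by time $t_*$.

Conditionally on the past, a trial ends in escape with probability at least $K^{-\alpha-C\varepsilon}$, by Lemma 12. It fails with probability at most $2K^{-\alpha-\kappa_0}$. For $C\varepsilon<\kappa_0$, w.h.p. an escape occurs before any failure, and within $K^{\alpha+2C\varepsilon}$ trials.

It remains to start the first trial. Apply Proposition 6 with $j=0$ from the initial state. It gives a number of order $\ell$ of successive opportunities to apply Lemma 11 before time $\ell^3$. So w.h.p. a regular state occurs by then.

Thus w.h.p. an escaped state occurs by time $K^{\alpha+C\varepsilon}$. Lemma 8 proves (b), since $\varepsilon$ is arbitrary. The final assertions of the theorem follow from monotonicity in $d$ and from $\tau'(d)\le\tau(\delta,d+1)$. ∎

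## 5. The Allee effect

**Proof of Theorem B(a).** By (D), w.o.p. type $0$ survives for any polynomial time. At a given time, put $R_0$ at the origin, so that $Z_0^1\le CK$. For every $B$, the process $e^{-Ct}Z_0^1$ is a supermartingale.

With probability at least $\kappa$, a type $1$ individual is born within unit time and unit distance of the origin, while $Z_0^1\le K^2$. Apply Lemma 3(b) to it with a large speed $v$ and
$$g=-C,\qquad t_1=\ell,\qquad Q=e^{-Ct}Z_0^1/(2K^2).$$
With probability at least $K^{-C(v)}$, we obtain a type $1$ individual at $v\ell+O(1)$ while $H_0^1\le C\ell$.

By Lemma 4(b) and (c), with probability at least $\kappa$ we have $U\ge\delta$ on $[v\ell,v\ell+d_N+1]$ after a further time $C\ell$. At that time, w.h.p. $R_0\le C'\ell$, where $C'$ does not depend on $v$. Take $v>C'$ and repeat the attempt polynomially many times. ∎

For the lower bounds we need one more rigidity statement. It holds for the rates (1) and for those of Theorem C. Put
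$$\bar g=\max_{[0,\delta]}\big((\rho_0+\nu)q_+-q_-\big).$$
Since $\tau(\delta,0)$ increases with $\delta$, we may take $\delta$ as small as we wish.

**Lemma 14.** *Let $u$ be an ancient local limit. Suppose that $U>\delta$ implies $u_0\ge\delta'$, for some $\delta'>0$. Suppose also that for all $(t,x)$,*
$$e^{\bar gT}\,\mathbb E_xU(t-T,\mathsf W_T)\to0\quad\text{as }T\to\infty.$$
*Then $u=u_0\pi$.*

*Proof.* Fix $M$. Let $S$ be the first time at which $I\ge M$ and the backward path lies in $\{u_0\ge\delta'\}$. Use (5) with $S\wedge T$.

On $\{S\le T\}$, Section 2.2 shows that the vector $z$ inside the expectation satisfies $|z-z_0\pi|\le\varepsilon_Mz_0$, where $\varepsilon_M\to0$ as $M\to\infty$.

The rate $q_+$ is bounded below on $\{u_0\ge\delta'\}$. So on $\{S>T\}$, the path has spent time at most $CM$ in this set. Elsewhere $U\le\delta$. Hence $|z|\le C_Me^{\bar gT}U(t-T,\mathsf W_T)$.

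Let $T\to\infty$ and then $M\to\infty$. ∎

**Proof of Theorem C.** Choose $\nu$ and $\delta$ so that $\bar g<0$. Let $t_N$ be the first time that some deme has $U\ge\delta$ and $u_0<\delta/(2|\pi|)$.

Suppose that for infinitely many $N$ there is a realisation with $t_N<\tau_{\rm bad}$. Take a local limit at the offending point. Either it starts from unmutated data, or it satisfies the hypotheses of Lemma 14. In both cases it is balanced, so $u_0\ge\delta/|\pi|$ at the origin. This is a contradiction.

Hence $\tau(\delta,0)\ge\tau_{\rm bad}$ for large $N$, and Lemma 1 concludes. ∎

For Theorem B(b) we use a classical fact [HR, AW]. For the rates (1) with $\beta>2$, put
$$c^*=\tfrac12(\beta+2)\sqrt{a_0/\beta}.$$
Every bounded, nonnegative, nonzero solution of
$$\partial_tw=\tfrac12w''+g_0(w)w \tag{20}$$
converges to $\rho_0$ uniformly on $|x|\le ct$, for each $c<c^*$.

**Proof of Theorem B(b).** The roots of $\theta^2/2-c^*\theta+a_0=0$ are $2\sqrt{a_0/\beta}$ and $\sqrt{a_0\beta}$. Their ratio is $\beta/2$. Choose $\theta'<\theta''$ between them, and $y<1/\theta'$, with $\theta''y>\beta/2-\varepsilon$. Choose $c<c^*$ and small $\nu,\delta$ such that $\theta^2/2+\bar g<c\theta$ for $\theta\in\{\theta',\theta''\}$. We may assume $\delta<\max f$ and $\varepsilon<\beta/2-1$.

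*Control of the tail.* Define
$$F(t)=\max\{x+c(t-t'):\ t'\le t,\ U(t',x)\ge\delta\},\qquad \Xi^\theta=\sum_iw_{k_i}e^{\theta(X_i-F)},$$
with the weights (3) for $j=0$. To the right of $F$ we have $U<\delta$. So the drift of $\Xi^\theta$ is at most $-\kappa\,\Xi^\theta+CK$, and jumps of $F$ only decrease $\Xi^\theta$.

Taking $\theta=\theta''$, the probability that $R-F$ reaches $y\ell$ by time $t$ is at most $C(1+t)K^{1-\theta''y}$. This tends to zero for $t=K^{\beta/2-1-\varepsilon}$.

While $R-F\le y\ell$, the process $\Xi^{\theta'}$ has jumps at most $CK^{\theta'y}$, and $\Gamma\Xi^{\theta'}\le CK^{\theta'y}\Xi^{\theta'}$. Since $\theta'y<1$, the exponential argument in Step 1 of Proposition 6 shows that w.h.p.
$$\Xi^{\theta'}(t)\le CK\qquad\text{for all }t\le K^{\beta/2-1-\varepsilon}. \tag{21}$$
We work on this event. It implies $F(t+1)-F(t)\le C$. Indeed, a local limit centred at a diverging distance ahead of $F(t)$ vanishes at time $t$, and hence also afterwards.

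*Type $0$ stays at $F$.* By (E), choose $h$ such that $U\ge\delta$ at a point implies $U\ge\delta/2$ within distance $h$. Let $w$ solve (20) from $\frac\delta21_{[-h,h]}$, and put
$$\delta_1=\frac{\inf_{t\ge0}w(t,ct)}{2|\pi|}>0.$$
Suppose $u_0(t,F(t))$, read at the nearest deme, first falls below $\delta_1$ at a time $t_N$ in the range of (21). Take a local limit at $(t_N,F(t_N))$. It has $u_0(0,0)\le\delta_1$.

We claim that this limit is balanced. Only the ancient case needs proof. Each $x\in[F(0),F(t)]$, with $1\le t\le t_N$, lies within $O(1)$ of a point $F(n)$ with $n\le t-1$. There $u_0\ge\delta_1$ at time $n$. By (D) and (H), w.o.p. $u_0\ge\delta'$ throughout this region, for some $\delta'>0$. Also, (21) gives
$$\int e^{\theta'x}U(-T,x)\,dx\le Ce^{-c\theta'T}$$
in the limit. Hence $\mathbb E_xU(t-T,\mathsf W_T)=O(e^{(\theta'^2/2-c\theta')T})$, and Lemma 14 proves the claim.

In the limit, $U$ is therefore a supersolution of (20). Write $F(t_N)=x'+c(t_N-t')$, where $U(t',x')\ge\delta$. Along a subsequence, one of two cases occurs.

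- If $t_N-t'$ stays bounded, comparison with $w$ gives $U(0,0)\ge2|\pi|\delta_1$. Then $u_0(0,0)\ge2\delta_1$, a contradiction.
- If $t_N-t'\to\infty$, then $F$ is linear on $[t',t_N]$. So the limit has $U(t,ct)\ge\delta_1$ for all $t<0$, and $U(0,1)\le\delta$. Comparison with (20), started in the distant past, gives $U(0,1)\ge\rho_0$ because $c<c^*$. This is again a contradiction.

Thus w.h.p. $u_0(t,F(t))\ge\delta_1$ for all $t\le K^{\beta/2-1-\varepsilon}$. By (E), $R_0>F$ at these times, while $U<\delta$ to the right of $F$. ∎
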